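\documentclass[preprint,prb,aps]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title{On the algebraic $\lambda$-symmetries of quadratic Li\'enard oscillators: a complete classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Mathews--Lakshmanan oscillator is known to have a rational $\lambda$-symmetry besides the one given by time translation. We determine all equations $\ddot x+f(x)\dot x^2+g(x)=0$ with algebraic coefficients which have such a second $\lambda$-symmetry, rational or algebraic and of any degree, and we construct the symmetry and its integral. For algebraic potentials there are three families. The Mathews--Lakshmanan oscillator is a simplest member of the first, while the third is exceptional and of tetrahedral type. For constant mass and rational force, the only potentials are $x^n$, $\log x$, $x^2+x^{-2}$, $x^{-2}-2x^{-1}$ and $x^6-6x^2-3x^{-2}$.
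\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the quadratic Li\'enard equation
\begin{equation}
\ddot x=\phi(x,\dot x)=-f(x)\dot x^2-g(x),\qquad g\not\equiv0 .
\label{eq1}
\end{equation}
It describes a particle of mass $m=\exp(2\int f\,dx)$ in the potential $V=\int mg\,dx$. A much studied case is the Mathews--Lakshmanan (ML) oscillator \cite{ML},
\begin{equation}
m=\frac1{1+kx^2},\qquad V=\frac{\alpha^2x^2}{2(1+kx^2)} ,
\label{ml}
\end{equation}
whose only point symmetry is time translation. Bhuvaneswari, Chandrasekar, Senthilvelan and Lakshmanan \cite{source} applied the $\lambda$-symmetry method of Muriel and Romero \cite{MR} to (\ref{ml}). Using an ansatz of degree four in $\dot x$, they found a second $\lambda$-symmetry, rational in $t,x,\dot x$, and obtained from it a second integral and the general solution.

Adjoint, contact, telescopic and nonlocal symmetries of this oscillator were found later \cite{MS,CLR}. Tiwari et al.\ classified the point symmetries of the whole class (\ref{eq1}) \cite{Tiwari,PL}. Muriel, Romero and Ruiz showed how to integrate an equation once two $\lambda$-symmetries are given \cite{MRR}. Up to sign, $\lambda$ is the null form, or $S$-function, of the Prelle--Singer method \cite{interplay}. Search procedures for rational $S$-functions are available \cite{Avellar}, and Duarte and da Mota have recently constructed large classes of equations which possess them \cite{DM}.

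For constant mass, several related properties have been analysed. G\"ung\"or et al.\ described potentials with a Heisenberg-type symmetry polynomial in the momentum \cite{Gungor}. Nagloo, Ovchinnikov and Thompson determined the commuting polynomial vector fields for polynomial forces \cite{NOT}. Chalykh and Veselov proved that the harmonic and isotonic potentials are the only rational isochronous ones \cite{CV}.

To our knowledge, it has remained unknown which equations (\ref{eq1}) share the property found in Ref.~\onlinecite{source}. An ansatz cannot settle this, since its failure in one degree says nothing about higher degrees. Our aim is to answer the question with no bound on the degree. Theorem~\ref{th1} gives a necessary and sufficient condition for analytic $f$ and $g$. Theorem~\ref{th2}, the main result, lists all cases with algebraic $f$ and $g$. Theorem~\ref{th3} reduces the list to explicit potentials when the mass is constant and the force is rational.

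Several of our tools are classical. They are Abel's relation between a potential and its period \cite{LL}, the Euler transform and the Jordan--Pochhammer equation \cite{Ince}, and the use of Hermitian forms and Galois conjugates to detect finite monodromy \cite{BH,Haraoka}. The dimension count in Lemma~\ref{count} is modelled on Katz's theory of middle convolution \cite{Katz}.

Section II recalls the point symmetries and fixes the notation. Section III reduces the determining equation to a linear ordinary differential equation and constructs the integral. Section IV contains the classification and examples, and Sec.~V concludes. Three of the arguments are given in the appendices.

\section{Lie point symmetries of Eq.~(\ref{eq1})}

In the coordinate $q=\int\sqrt m\,dx$, Eq.~(\ref{eq1}) reads $\ddot q=-dV/dq$. It has a point symmetry independent of $\partial_t$ only if, after a shift of $q$, the force is affine in $q$, a multiple of a power or an exponential of $q$, or of the form $c_1q+c_2q^{-3}$ \cite{Tiwari,PL}. In particular, the sextic potential in the abstract, like (\ref{ml}), admits only $\partial_t$.

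All functions below are complex analytic. We work on a small disc, which is moved or shrunk when necessary. We take $v=V(x)$ as a coordinate and put
\begin{equation}
p=\sqrt m\,\dot x,\qquad E=\tfrac12p^2+v,\qquad \rho(v)=\frac{dq}{dv}=\frac1{g\sqrt m}.
\end{equation}
The function $\rho$ determines Eq.~(\ref{eq1}) up to a change of the variable $x$, and we state the classification in terms of it. In the coordinates $(t,v,E)$ we have $\partial_Ep=-\partial_vp=1/p$, and the total derivative is
\[
D=\partial_t+\dot x\partial_x+\phi\,\partial_{\dot x}=\partial_t+\frac p\rho\,\partial_v .
\]

\section{$\lambda$-symmetries and integrals}

\subsection{The determining equation}

Each $\lambda$-symmetry is equivalent to a unique one with vector field $\partial_x$, for which \cite{MR,MRR}
\begin{equation}
D\lambda+\lambda^2=\phi_x+\lambda\phi_{\dot x}.
\label{det}
\end{equation}
Time translation gives $\lambda_1=\phi/\dot x$, whose integral is $I_1=E$. We call any other solution a \emph{second $\lambda$-symmetry}. Local analytic solutions always exist, so the question is whether there is a rational or algebraic one.

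Since $2\lambda_1-\phi_{\dot x}=-2g/\dot x=D(p^2)/p^2$, the second $\lambda$-symmetries are exactly the functions
\begin{equation}
\lambda_2=\lambda_1+\frac1{p^2R},\qquad\text{where}\quad DR=\frac1{p^2}.
\label{R}
\end{equation}

\begin{lemma}\label{normal}
Let $F$ be a differential field of functions of $x$ containing $\C$, $f$ and $g$. Suppose that a second $\lambda$-symmetry is algebraic over $F(t,\dot x)$. Then (\ref{R}) has a solution $R=S/p-a(E)t$, where $a\in\C(E)$, $S(v,E)$ is rational in $E$, and $ma$ and $\sqrt m\,S$ belong to $F(\dot x)$.

For $R$ of this form, $DR=1/p^2$ is equivalent to
\begin{equation}
\partial_v\Big(\frac Sp\Big)=\frac{\rho}{p^3}+\frac{a\rho}{p},
\label{adm}
\end{equation}
and (\ref{adm}) forces the poles of $S$ in $E$ to be independent of $v$.
\end{lemma}

\begin{proof}
The function $u=p^2R$ solves $Du+2gu/\dot x=1$. So do its conjugates over $F(t,\dot x)$, and hence their mean. We may therefore take $u\in F(t,\dot x)$. The operator $D$ preserves both polynomials and proper fractions in $t$, so we may replace $u$ by its polynomial part.

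Write $R=\sum_{j\le N}R_jt^j$. If $N\ge2$, then $DR_N=0$ and $DR_{N-1}=-NR_N$. Subtracting the first integral $R_N\big(t+R_{N-1}/(NR_N)\big)^N$ lowers the degree and keeps $mR$ in $F(\dot x)[t]$. Thus we may assume $N\le1$.

The function $-R(-t,x,-\dot x)$ is also a solution. Averaging with it gives $R=S/p-at$, with $a$ and $S$ rational in $\dot x^2$ and hence in $E$. The coefficient of $t$ in (\ref{R}) gives $\partial_va=0$, and the remaining terms give (\ref{adm}).

Finally, let $S$ have a pole of order $l\ge1$ at a nonconstant position $E=\epsilon(v)$. Then $S_v+S/p^2$ has a pole of order $l+1$ there, also when $\epsilon(v)=v$. By (\ref{adm}) this expression equals $\rho/p^2+a\rho$, which has at most a simple pole there, a contradiction.
\end{proof}

In particular, for rational $f$ and $g$ an algebraic second $\lambda$-symmetry exists only if a rational one does.

We call $\rho$ \emph{admissible} if (\ref{adm}) holds for some $a\in\C(E)$ and some $S$ rational in $E$. We call $T=\exp\int a\,dE$ its \emph{period function}. The name reflects the fact that (\ref{adm}) can be written as
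\begin{equation}
\partial_E\Big(\frac{\rho}{pT}\Big)+\partial_v\Big(\frac S{pT}\Big)=0 ,
\label{adm2}
\end{equation}
so that every period $\oint\rho\,dv/p$ is a constant multiple of $T$.

\subsection{A linear criterion}

Let $\mathcal N$ be the space of analytic functions of $v$ modulo polynomials. The operator $\partial=d/dv$ is invertible on $\mathcal N$, and we put
\[
\theta=v+\tfrac12\partial^{-1},\qquad\text{so that}\quad
(\theta-e)(v-e)^s=\frac{s+3/2}{s+1}(v-e)^{s+1}\quad(s\ne-1).
\]
A function is \emph{null} if it is a finite linear combination of terms
\begin{equation}
v^j\quad\text{and}\quad(v-e)^{-3/2-j},\qquad j=0,1,2,\dots,\quad e\in\C .
\label{null}
\end{equation}

The equation $(\theta-e)h=0$ says that $(v-e)h'+\frac32h$ is a polynomial, so its solutions in $\mathcal N$ are the multiples of $(v-e)^{-3/2}$. Hence the kernel of $(\theta-e)^l$ is spanned by the $(v-e)^{-3/2-j}$ with $j<l$. It follows that a function is null exactly when a nonzero polynomial in $\theta$ annihilates it in $\mathcal N$.

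\begin{theorem}\label{th1}
For analytic $f$ and $g$ the following are equivalent.
\begin{enumerate}
\item[(i)] Equation (\ref{eq1}) has a second $\lambda$-symmetry which is algebraic in $t$ and $\dot x$, with coefficients analytic in $x$.
\item[(ii)] The function $\rho$ is admissible.
\item[(iii)] For some $n\ge1$ and polynomials $P$ and $Q\neq0$ with $\deg P<n$ and $\deg Q\le n$, the function $\rho$ solves the Jordan--Pochhammer equation
\begin{equation}
L\rho:=\sum_{j=0}^n\binom{n-\frac12}{j}\Big[Q^{(j)}(v)\,\partial^{\,n-j}-P^{(j)}(v)\,\partial^{\,n-1-j}\Big]\rho=0 .
\label{JP}
\end{equation}
\end{enumerate}
More precisely, $\rho$ is admissible with $a=P/Q$ if and only if $K\rho$ is null, where $K=Q(\theta)\partial-P(\theta)$.
\end{theorem}

\begin{proof}
Lemma~\ref{normal} shows that (i) and (ii) are equivalent. We next prove the last assertion.

Define $\pi_j$ for $j\in\Z$ by $\pi_0=1$ and $\pi_j=(2j-1)\pi_{j-1}$. Define a linear map $\Pi$ with values in $\mathcal N$ by
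\[
\Pi\big(h(v)p^{2j-1}\big)=\pi_j\,\partial^{-j}h .
\]
From $\partial_v(hp^{2j-1})=h'p^{2j-1}-(2j-1)hp^{2j-3}$ we get $\Pi\partial_v=0$. From $E=v+p^2/2$ and $\partial^lv=v\partial^l+l\partial^{l-1}$ we get $\Pi E=\theta\Pi$. Therefore
\[
\Pi\big(Q(E)\rho/p^3+P(E)\rho/p\big)=-K\rho .
\]
If (\ref{adm}) holds, multiply it by $BQ$, where $B(E)$ is a polynomial that clears the poles of $S$. Applying $\Pi$ gives $B(\theta)K\rho=0$, so $K\rho$ is null.

Conversely, let $K\rho$ be null. After multiplying $P$ and $Q$ by a common factor we have $K\rho=0$ in $\mathcal N$. Define $b_j(v)$ and $S_j(v)$ by
\begin{equation}
Q(E)+p^2P(E)=\sum_{j\ge0}b_jp^{2j},\qquad S_{-1}=0,\qquad S_j=\frac{S_{j-1}'-b_j\rho}{2j-1}.
\label{rec}
\end{equation}
For $n\ge\max(\deg Q,1+\deg P)$ this gives
\[
\partial_v\sum_{j<n}S_jp^{2j-1}=\frac{Q\rho}{p^3}+\frac{P\rho}p+(2n-1)S_np^{2n-3}.
\]
Applying $\Pi$ shows that $S_n$ is a polynomial. Since $b_j=0$ for $j>n$, the recursion terminates, and
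\begin{equation}
R=\frac1{Q(E)}\Big(\sum_{j\ge0}S_jp^{2j-1}-P(E)\,t\Big)
\label{Rsol}
\end{equation}
solves (\ref{R}). Thus $\rho$ is admissible.

For any polynomial $B$, induction on the degree gives
\[
\partial^{n-1}B(\theta)=\sum_j\binom{n-\frac12}{j}B^{(j)}(v)\,\partial^{\,n-1-j}.
\]
Hence $L=\partial^{n-1}K$. If $L\rho=0$, then $K\rho=0$ in $\mathcal N$. If $K\rho=0$ in $\mathcal N$, then $L\rho$ is a polynomial, which vanishes when $n$ is increased sufficiently. So (ii) and (iii) are equivalent.
\end{proof}

By (\ref{JP}), all linear combinations of branches of an admissible function are admissible with the same $T$. Adding a null function also preserves admissibility and $T$.

\subsection{First integrals}

Once $R$ is known from (\ref{Rsol}), the second integral is given by
\begin{equation}
dI_2=\frac1{T(E)}\Big(dt-\frac{dx}{\dot x}+R\,dE\Big).
\label{I2}
\end{equation}
Indeed $dx/\dot x=\rho\,dv/p$, so this form is closed by (\ref{adm2}) and $R_t=-T'/T$. It annihilates $D$. It also annihilates $\partial_x+\lambda_2\partial_{\dot x}$, because $E_x+\lambda_2E_{\dot x}=1/(\dot xR)$. Thus $I_2$ is the integral associated with $\lambda_2$. It is independent of $E$, and its integrating factor is $m\dot xR/T$.

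\section{Integrability of Eq.~(\ref{eq1})}

\subsection{Two transformations}

The first is a M\"obius change of the energy. For $c_1c_4-c_2c_3=1$ put
\begin{equation}
\tilde v=\frac{c_1v+c_2}{c_3v+c_4},\quad \tilde E=\frac{c_1E+c_2}{c_3E+c_4},\quad
\tilde\rho=(c_3v+c_4)^{3/2}\rho,\quad \tilde T=(c_3E+c_4)^{1/2}T .
\label{mob}
\end{equation}
The form $\rho\,dv/(pT)$ is invariant, so (\ref{adm2}) is preserved, with $\tilde S=(c_3E+c_4)^2(c_3v+c_4)^{-1/2}S$. Null functions go to null functions, as one checks on (\ref{null}) for affine maps and for $v\mapsto1/v$.

We call a branch of $\rho$ \emph{regular} at a finite point if it is holomorphic there, and regular at $\infty$ if $v^{3/2}\rho$ is holomorphic at $\infty$. We count $\infty$ as a branch point of $T$ if $E^{1/2}T$ is not single valued near $\infty$. These notions are invariant under (\ref{mob}). The transformation changes each monodromy operator of $\rho$ at most by a sign.

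The second is the Abel transform $\mathcal A_eh=\pi^{-1/2}\int_e^Eh(v)(E-v)^{-1/2}dv$. We define it term by term through
\[
\mathcal A_e(v-e)^s=\frac{\Gamma(s+1)}{\Gamma(s+3/2)}(E-e)^{s+1/2},\qquad s\notin\Z .
\]
It carries $\theta$ to multiplication by $E$ and $\partial$ to $d/dE$. Its kernel is spanned by the null terms $(v-e)^{-3/2-j}$. For $T=\sum_{j\ge0}t_j(E-e)^{\mu+j}$, with $\mu=0$ or $2\mu\notin\Z$, a preimage of $T$ is
\begin{equation}
\rho_e[T]=\sum_{j\ge0}t_j\frac{\Gamma(\mu+j+1)}{\Gamma(\mu+j+1/2)}(v-e)^{\mu+j-1/2}.
\end{equation}

\begin{lemma}\label{abel}
Let $h$ be $(v-e)^s$ times a function holomorphic at $e$, where $s\notin\Z$, and suppose that $h$ is not null. Let $T'/T$ be rational. Then $h$ is admissible with period function $T$ if and only if $\mathcal A_eh$ is a nonzero multiple of $T$.
\end{lemma}

\begin{proof}
We have $\mathcal A_eh\neq0$ and $\mathcal A_eKh=Q(\mathcal A_eh)'-P\mathcal A_eh$. If $h$ is admissible, choose $P,Q$ so that $Kh=0$ in $\mathcal N$. The series $Kh$ is then a polynomial with no integral powers, so it vanishes. Conversely, $\mathcal A_eKh=0$ implies that $Kh$ is null.
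\end{proof}

\subsection{Determination of $\lambda$-symmetries}

\begin{theorem}\label{th2}
Let $f$ and $g$ be algebraic functions. Equation (\ref{eq1}) has a second $\lambda$-symmetry algebraic in $t,x,\dot x$ if and only if (a) or (b) holds.

(a) $V$ is algebraic and, after a transformation (\ref{mob}), $\rho$ is the sum of a null function and a function of one of the following types, in which $B$ is a polynomial:
\begin{enumerate}
\item[I.] a finite, possibly empty, sum $\sum_jc_j\,\rho_{e_j}[B]$;
\item[II.] $v^sB(v)$, where $s$ is rational and $2s\notin\Z$;
\item[III.] a linear combination of branches of $\rho_0\big[E^\mu(1-E)^\mu B(E)\big]$, where $\mu\in\pm\frac16+\Z$.
\end{enumerate}

(b) $V$ is transcendental, and $\rho=c(v-e)^s$ or $\rho=c_1\exp(\kappa v)+c_0$, with complex constants.

If $f$ and $g$ are rational, the symmetry can be chosen rational.
\end{theorem}

The function $\rho_0[\,\cdot\,]$ in type III is a finite combination of the Gauss functions
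\[
v^{\mu+j-1/2}\,{}_2F_1(-\mu,\mu+j+1;\mu+j+\tfrac12;v),
\]
which belong to the tetrahedral case of Schwarz's list \cite{Schwarz}.

The proof rests on two lemmas. Let $\rho$ be algebraic, and let $U$ be a subspace of the span of its branches which is invariant under monodromy. For a point $e$ of the Riemann sphere, let $\delta_e$ be the codimension in $U$ of the elements which, continued along a fixed path, are regular at $e$. We call $e$ \emph{singular} for $U$ if $\delta_e>0$.

\begin{lemma}\label{count}
If $\rho$ is algebraic and admissible, then $\sum_e\delta_e\le\dim U+1$.
\end{lemma}

\begin{proof}
Use (\ref{mob}) to send to $\infty$ a point where $a$ and all branches of $\rho$ are holomorphic. Then $\delta_\infty=0$ and $a=O(1/E)$. Choose $P,Q$ with $K\rho=0$ in $\mathcal N$, and take $n=\deg Q>\deg P$. The polynomial $L\rho$ tends to zero at $\infty$, so $L\rho=0$. Hence $U$ lies in the $n$-dimensional solution space $\mathcal S$ of (\ref{JP}), an equation for which $\infty$ is at worst a regular singular point.

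We first show that at least $n-1$ independent solutions are regular at $\infty$. Let $Z=v^{-3/2}\C[[1/v]]$. Since $\theta v^{-3/2}=0$, the operator $K$ preserves $Z$, and so $L=\partial^{n-1}K$ maps $Z$ into $v^{1-n}Z$. Also $Lv^s=\iota(s)v^s+{}$lower powers, where $\iota$ is a nonzero polynomial. Therefore $L$ is bijective on $v^{-l}Z$ for large $l$. Its kernel on $Z$ is then isomorphic to its kernel on the finite-dimensional space $Z/v^{-l}Z$, where its cokernel has dimension at least $n-1$. Formal solutions at a regular singular point converge, which proves the claim.

Let $e_1,\dots,e_r$ be the zeros of $Q$, with multiplicities $n_i$. We use Perron's theorem \cite{Perron}: if a linear equation of order $n$ has holomorphic coefficients at a point and its leading coefficient vanishes there to order $n_i$, then at least $n-n_i$ independent solutions are holomorphic there. Thus the solutions holomorphic at $e_i$ form a subspace $H_i\subset\mathcal S$ of codimension at most $n_i$. The monodromy $M_i$ about $e_i$ fixes $H_i$ pointwise. On $\mathcal S/U$ we therefore have
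\[
\operatorname{rank}(M_i-1)\le\operatorname{codim}(H_i+U)\le n_i-\delta_{e_i}.
\]

The product $M_1\cdots M_r$ is the monodromy along a large circle. It equals $-1$ on a subspace of $\mathcal S/U$ of dimension at least $n-1-\dim U$. Computing ranks on $\mathcal S/U$, we obtain
\[
n-1-\dim U\le\operatorname{rank}(M_1\cdots M_r-1)\le\sum_i\operatorname{rank}(M_i-1)\le n-\sum_e\delta_e .\qedhere
\]
\end{proof}

\begin{lemma}\label{group}
Let $M_1,\dots,M_r\neq1$ generate a finite irreducible subgroup of $GL_d(\C)$, $d\ge2$. Suppose that $M_1\cdots M_r=-1$ and $\sum_i\operatorname{rank}(M_i-1)\le d+1$. Then $d=2$, $r=3$, and each $M_i$ has eigenvalues $1$ and $\omega$, with the same primitive cube root of unity $\omega$.
\end{lemma}

This lemma is closely related to the known lists of finite Pochhammer groups \cite{Haraoka}. A direct proof is given in Appendix A.

\begin{proof}[Proof of Theorem~\ref{th2}]
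The last sentence follows from Lemma~\ref{normal}, and transcendental $V$ is treated in Appendix B. Let $V$ be algebraic. Then $m=V'/g$ is algebraic in $x$, and $\rho$ is algebraic in $v$.

Functions of types I--III are admissible by Lemma~\ref{abel} and the remark after Theorem~\ref{th1}. Formulas (\ref{rec}) and (\ref{Rsol}) then give an algebraic $\lambda_2$. For the converse, let $\rho$ be admissible with period function $T$.

\medskip\noindent\textbf{Step 1: Decomposition.} The monodromy group is finite, so the span of the branches of $\rho$ is a direct sum of irreducible pieces. All their elements are admissible with the same $T$. A piece which contains a nonzero null function consists of null functions. It is then one-dimensional, with monodromy $\pm1$. In the next two steps $U$ is a piece which is not null.

\medskip\noindent\textbf{Step 2: Pieces of dimension one.} By Lemma~\ref{count} there are at most two singular points, which we move into $\{0,\infty\}$. Then $U$ is spanned by $h=v^sB(v)$, with $s$ rational and $B$ a polynomial. Replacing $v$ by $1/v$ if necessary, we may assume $s\notin\Z$. By Lemma~\ref{abel}, $T$ is proportional to $\mathcal A_0h$.

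If $2s\in\Z$, then $T$ is a polynomial, its only branch point is $\infty$, and $h$ is a multiple of $\rho_0[T]$ plus a null function. If $2s\notin\Z$, then the branch points of $T$ are $0$ and $\infty$, and $h$ is a multiple of $\rho_0[T]$.

\medskip\noindent\textbf{Step 3: Pieces of higher dimension.} First arrange that $\infty$ is not singular. The local monodromies then have product $-1$, and $\operatorname{rank}(M_e-1)\le\delta_e$. By Lemmas~\ref{count} and~\ref{group}, $\dim U=2$ and there are exactly three singular points. Each has $\delta_e=1$ and monodromy eigenvalues $1,\omega$.

Apply Lemma~\ref{abel} to the $\omega$-eigenvector at each of these points. It shows that $T$ is there a power times a holomorphic function. The three exponents are all congruent to $\frac16$, or all congruent to $-\frac16$, modulo $\Z$.

Now move the three points to $0,1,\infty$, and let $h$ be the $\omega$-eigenvector at $0$. Up to a nonzero factor, $T=\mathcal A_0h$ is the integral of $h(v)(E-v)^{-1/2}$ over a Pochhammer double loop about $0$ and $E$. The function $h$ continues analytically along every path in $\C\setminus\{0,1\}$. By deforming the loop, so does $T$. Hence, for a suitable $\mu\in\pm\frac16+\Z$, the function $TE^{-\mu}(1-E)^{-\mu}$ is entire and of polynomial growth, and so is a polynomial. The piece $U$ is spanned by the branches of $h$, which is a multiple of $\rho_0[T]$.

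\medskip\noindent\textbf{Step 4: Combination.} In the three cases found, $T$ has one, two and three branch points respectively. As $T$ is common to all pieces, those which are not null all belong to the same case. Place the branch points at $\{\infty\}$, $\{0,\infty\}$ or $\{0,1,\infty\}$.

In the first case the transformations used for different pieces differ by affine maps. So each piece contributes a term $c_j\rho_{e_j}[T]$ and a null function, which gives type I. In the other two cases $T$ determines the piece, so only one piece is not null. This gives types II and III.
\end{proof}

For constant mass the list becomes very short.

\begin{theorem}\label{th3}
Let $V'(x)$ be a nonzero rational function. The equation $\ddot x+V'(x)=0$ has a second algebraic (equivalently, rational) $\lambda$-symmetry if and only if, up to complex affine changes of $x$ and of $V$, the potential is one of
\[
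x^n\ (n\in\Z,\ n\ne0),\qquad \log x,\qquad x^2+\frac1{x^2},\qquad\frac1{x^2}-\frac2x,\qquad x^6-6x^2-\frac3{x^2}.
\]
\end{theorem}

The proof is in Appendix C. For example, the Duffing equation $\ddot x+x+x^3=0$ has no second algebraic $\lambda$-symmetry of any degree.

\subsection{Determination of integrals}

\subsubsection{The ML oscillator and its extensions}

For (\ref{ml}), $w=x^2$ is a M\"obius function of $v$, and (\ref{mob}) turns $\rho$ into a multiple of $w^{-1/2}$. This is type I with one term and constant $B$. Put $\Omega^2=\alpha^2-2kE$. One has $T=1/\Omega$ and
\[
R=\frac{\alpha^2x/\dot x-2kEt}{2E\Omega^2},\qquad
\lambda_2=\frac{\Omega^2(\dot x+2kEtx)}{\alpha^2x-2kEt\dot x},\qquad
I_2=\Omega t-\tan^{-1}\frac{\Omega x}{\dot x}.
\]
These are the symmetry and, up to sign, the integral of Ref.~\onlinecite{source}.

Now keep $V$ and multiply the mass by $G(x)^2$, where $G$ is any nonzero polynomial. The transformed $\rho$ is a multiple of $G(\sqrt w)/\sqrt w$, which is a function of type I plus a polynomial. So all these oscillators have a second rational $\lambda$-symmetry. The same holds for
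\[
m=\frac{x^\nu G(x^N)^2}{1+kx^N},\qquad V=\frac{\alpha^2x^N}{2(1+kx^N)}
\]
with integers $\nu$ and $N\ge1$. Here the variable $w=x^N$ turns $\rho$ into a power of $w$ times $G(w)$. In each case (\ref{rec})--(\ref{I2}) give the symmetry and the integral.

\subsubsection{The exceptional potential}

Let $m=1$ and $V=x^6-6x^2-3x^{-2}$. Then
\[
\frac1\rho=V'=\frac{6(x^4-1)^2}{x^3},\qquad V^2-64=\frac{(x^4-1)^3(x^4-9)}{x^4}.
\]
Take $Q=E^2-64$ and $P=-E/3$, so that $T=(E^2-64)^{-1/6}$. In (\ref{rec}) we have $b_0=v^2-64$, $b_1=2v/3$ and $b_2=1/12$, and therefore
\begin{equation}
S_0=\frac{(x^4-1)(x^4-9)}{6x},\qquad
S_1=\rho\Big(\frac{dS_0}{dx}-\frac23V\Big)=\frac x{12},\qquad S_2=0 .
\label{S12}
\end{equation}
The recursion terminates, and we obtain
\begin{equation}
\lambda_2=-\frac{6(x^4-1)^2}{x^3\dot x}
+\frac{12x\,(E^2-64)}{\dot x\,\big[2(x^4-1)(x^4-9)+x^2\dot x^2+4Etx\dot x\big]} .
\label{sextic}
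\end{equation}
The integral $I_2$ is given by (\ref{I2}). Since $T$ has three branch points, this potential is of type III.

\subsection{General solution}

By (\ref{I2}), the general solution in every admissible case has the form $x=X\big(E,\,t/T(E)-I_2\big)$. We give it explicitly for the exceptional potential. The variable $y=x^2$ satisfies
\[
\dot y^2=8(-y^4+6y^2+Ey+3).
\]
The invariants of this quartic are $g_2=0$ and $g_3=32(E^2-64)$. For $E\neq\pm8$, the Weierstrass inversion formula \cite{WW} gives
\begin{equation}
x^2=A^2-\frac{6(A^4-1)^2}{A^2\big[\Omega^2\wp(\Omega t+\varphi;0,1)+4(A^4-1)\big]},\qquad
\Omega^6=32\big(V(A)^2-64\big),
\end{equation}
where $A$ and $\varphi$ are constants. The ML oscillator is solved by one fixed circular function with an amplitude dependent frequency. Here the same role is played by one fixed elliptic function, the equianharmonic one.

\section{Conclusion}

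We have determined all quadratic Li\'enard equations with algebraic coefficients which possess a second algebraic $\lambda$-symmetry. The symmetry follows from a finite recursion and its integral from an explicit closed form. The result of Ref.~\onlinecite{source} is the one-term, constant-$B$ case of type I. The classification also produces a tetrahedral family, which contains a rational potential with constant mass, and it excludes every equation outside the list in all degrees. It makes no claim about $\lambda$-symmetries which depend transcendentally on $t$ or $\dot x$.

\appendix

\section{Proof of Lemma~\ref{group}}

Choose an invariant Hermitian product, linear in its first argument. Write each $M_i$ as a product of $\operatorname{rank}(M_i-1)$ unitary reflections with mutually orthogonal roots. This gives $\sigma_1\cdots\sigma_N=-1$ with $N\le d+1$, where
\[
\sigma_ju=u-(1-\epsilon_j)\langle u,\xi_j\rangle\xi_j,\qquad\|\xi_j\|=1,
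\]
and each $\epsilon_j\neq1$ is a root of unity.

For $u\in\C^d$ put $u_N=u$ and $u_{j-1}=\sigma_ju_j=u_j-z_j\xi_j$, so that $z_j=(1-\epsilon_j)\langle u_j,\xi_j\rangle$. Since $u_0=-u$, we have
\[
2u=\sum_lz_l\xi_l,\qquad 2u_j=\sum_{l\le j}z_l\xi_l-\sum_{l>j}z_l\xi_l .
\]
Taking the product of the second relation with $\xi_j$ gives $Yz=0$, where
\[
Y_{jj}=\frac{1+\epsilon_j}{1-\epsilon_j},\qquad Y_{jl}=\operatorname{sgn}(l-j)\langle\xi_l,\xi_j\rangle\quad(l\neq j).
\]
The map $u\mapsto z$ is injective, so $\operatorname{rank}Y\le N-d\le1$. As $Y$ is anti-Hermitian, $Y_{jl}=\pm i\beta_j\bar\beta_l$ with one overall sign.

If some $\beta_j$ vanished, then $\xi_j$ would be orthogonal to all the other roots and would span an invariant line. So no $\beta_j$ vanishes. It follows that $N=d+1\ge3$ and that no two roots are orthogonal. In particular, each $M_i$ is a single reflection and $r=N$.

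Change the phases of the roots so that $\beta_j>0$, and write $\beta_j^2=\tan\psi_j$ with $0<\psi_j<\pi/2$. Then $|1+\epsilon_j|=2\sin\psi_j$. Divide the $j$th row and column of the Gram matrix of $\xi_1,\dots,\xi_l$ by $\beta_j$. The resulting matrix has $\cot\psi_j$ on the diagonal, $\pm i$ above it and $\mp i$ below it. When a constant is added to all entries, the determinant is affine in that constant, and for the values $\pm i$ the matrix is triangular. The Gram determinant is therefore
\[
\prod_{j\le l}\tan\psi_j\cdot\operatorname{Re}\prod_{j\le l}(\cot\psi_j+i)
=\frac{\cos(\psi_1+\dots+\psi_l)}{\cos\psi_1\cdots\cos\psi_l}.
\]
It is nonnegative for each $l$, so by induction every partial sum of the $\psi_j$ is at most $\pi/2$. It vanishes for $l=N>d$, so $\sum_j\psi_j=\pi/2$. By strict concavity of $\log\sin$,
\[
0<\prod_j|1+\epsilon_j|\le\Big(2\sin\frac{\pi}{2N}\Big)^N\le1 .
\]
The product equals $1$ only if $N=3$ and all $\psi_j=\pi/6$.

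Applying a field automorphism of $\C$ to the matrices preserves the hypotheses. Hence all conjugates of the nonzero algebraic integer $\prod_j(1+\epsilon_j)$ have modulus at most $1$. Their product is a nonzero integer, so each has modulus $1$. Thus $N=3$, $d=2$ and $Y_{jj}=\pm i/\sqrt3$. This means that $\epsilon_j=\exp(\pm2\pi i/3)$, with the same sign for all $j$. \qed

\section{Transcendental potentials}

Let $F$ be the field of algebraic functions of $x$, and suppose that $f,g\in F$ and $V\notin F$. Differentiating $1/\rho=g\sqrt m$ gives
\begin{equation}
-\rho^{-3}\,\frac{d\rho}{dv}=\frac{dg}{dx}+fg\in F .
\label{curv}
\end{equation}

\emph{Necessity.} Take $a$ and $S$ from Lemma~\ref{normal}. Call $e\in\C$ special if it is a pole of $S$, or if $a\not\equiv0$ and $e$ is a zero or pole of $a$. For such $e$, the equation $\dot x^2=2(e-V)/m$ gives a zero or pole of a nonzero element of $F(\dot x)$. Hence $(V-e)/m\in F$. Two special values would give $m,V\in F$, so there is at most one.

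Suppose that there is one, and shift it to $0$. Then $V/m\in F$, $m\notin F$ and $a=\kappa E^j$ for some $j\in\Z$. Since
\[
ma=\kappa m^{j+1}(\dot x^2/2+V/m)^j\in F(\dot x),
\]
we have $a=\kappa/E$, possibly with $\kappa=0$. A power of $E$ clears the poles of $S$, so the proof of Theorem~\ref{th1} gives $\theta^l(\theta\partial-\kappa)\rho=0$ in $\mathcal N$ for some $l$. Thus $(v\partial+\frac12-\kappa)\rho$ is a combination of the terms (\ref{null}) with $e=0$.

Put $h=\sqrt v\,\rho$. Then $(v\partial-\kappa)h$ is a combination of nonzero rational powers of $v$. It also lies in $F$, because $h^2=V/(mg^2)\in F$ and $v\partial=\frac{V}{mg}\frac{d}{dx}$ preserves $F$. As $V$ is transcendental, this combination is zero. Hence $\rho=cv^{\kappa-1/2}$.

Suppose that there is no special value. Then $a=\kappa$ is constant, $S$ is polynomial in $E$, and $\rho'-\kappa\rho$ is a polynomial in $v$. If $\kappa\ne0$, then $m\in F$, so $\rho$ and $\rho'$ lie in $F$. The polynomial is then constant, and $\rho=c_1\exp(\kappa v)+c_0$. If $\kappa=0$, then $\rho$ is a polynomial. By (\ref{curv}) the rational function $\rho'/\rho^3$ of $v$ is constant, so $\rho$ is constant.

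\emph{Sufficiency.} In each case we give a solution of (\ref{R}) with $p^2R\in F(t,\dot x)$.
\begin{itemize}
\item If $\rho$ is constant, take $R=\rho/p$. Then $p^2R=\dot x/g$.
\item If $\rho=cv^s$ with $s\ne0$, then (\ref{curv}) gives $V/m\in F$. Take $R=\big[V/(mg\dot x)-(s+\frac12)t\big]/E$.
\item If $\rho=c_1\exp(\kappa v)+c_0$ with $c_1\kappa\ne0$, then (\ref{curv}) gives $\rho\in F$, and hence $m\in F$. Take $R=\rho/p-\kappa c_0p-\kappa t$. \qed
\end{itemize}

\section{Proof of Theorem~\ref{th3}}

\emph{Sufficiency.} The formulas at the end of Appendix B apply to $x^n$ and $\log x$. For $x^2+x^{-2}$ we have $4\rho=(v+2)^{-1/2}+(v-2)^{-1/2}$, which is of type I. For $x^{-2}-2x^{-1}$ we have $x=(\sqrt{1+v}-1)/v$. The change $w=1/v$ turns $\rho$ into a multiple of
\[
w^{1/2}-(1+w)^{1/2}+\tfrac12(1+w)^{-1/2}=\tfrac{\sqrt\pi}2\big(\rho_0[E]-\rho_{-1}[E]\big),
\]
which is also of type I. The sextic has the symmetry (\ref{sextic}).

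\emph{Necessity.} Suppose first that $V$ is transcendental. Since $m=1$, Appendix B leaves only $\rho=1/V'=c_1\exp(\kappa v)+c_0$ with $c_1\kappa\ne0$. Then $x=\rho/\kappa+c_0V+\text{const}$, so $c_0=0$ and $V$ is logarithmic.

Otherwise $V$ is rational. Let $b=V(\infty)$, and let $N$ be the multiplicity with which this value is taken at $x=\infty$. Decompose the span of the constants and the branches of $x(v)$ into the constants and irreducible pieces $W$. The derivatives of these pieces are pieces for $\rho$, as in Step 1.

The branches of $x$ are locally bounded away from $b$. Near $b$ each is $cz^{-1}+O(1)$, where $z=(v-b)^{1/N}$, or $z=v^{-1/N}$ if $b=\infty$. A nonconstant algebraic function has a pole, so the coefficient $c$ is a nonzero functional on every $W$. Hence $b$ is singular for the derivative of every piece, and on every piece the monodromy about $b$ has an eigenvalue of order $N$.

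\medskip\noindent\textbf{Case 1: All pieces have dimension one.} The monodromy is abelian, so $V$ is the quotient map of a finite abelian group $\mathcal G$ of M\"obius transformations. Such a group is cyclic or the Klein four-group. Decompose $x=\sum_\chi x_\chi$ according to the characters of $\mathcal G$.

For $\chi\neq1$, a nonzero $x_\chi$ has at least two branch points. Its finite branch points are singular for $x_\chi'$. The point $\infty$ is also singular unless the monodromy there is $-1$. By Lemma~\ref{count} there are at most two singular points, so $x_\chi$ must branch at $v=\infty$.

Let $N=1$. Then every $x_\chi$ has a pole at $x=\infty$, and $b$ is singular without being a branch point. So every $\chi\ne1$ has monodromy $-1$ at $v=\infty$. By orthogonality of characters, $|\mathcal G|\le2$. Thus $V$ has degree one, or it has degree two with a finite double pole. This gives $x^{\pm1}$ and $x^{-2}-2x^{-1}$.

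Let $N\ge2$. If $\mathcal G$ is cyclic, then after a shift $V$ is a M\"obius function of $x^N$, and $x$ itself is one of the $x_\chi$. It must branch at $v=\infty$, which gives $x^{\pm N}$. If $\mathcal G$ is the four-group, then after an affine change $V$ is a M\"obius function of $w=x^2+x^{-2}$. The components $(x\pm x^{-1})/2$ branch at $w=\infty$ and $w=\mp2$. Both must branch at $v=\infty$, so $V$ is affine in $w$.

\medskip\noindent\textbf{Case 2: Some piece $W$ has higher dimension.} By Steps 3 and 4, $\dim W=2$ and the derivatives of all other pieces are null. The functional $c$ vanishes on the line in $W$ whose derivatives are regular at $b$, so it belongs to the other eigenvalue. That eigenvalue has order $3$ if $b$ is finite and order $6$ if $b=\infty$. Hence $N=3$ or $N=6$. Null pieces have eigenvalues $\pm1$ only, so there are none. After a shift, $x\in W$.

The monodromy about a finite point now has order $1$ or $3$. Therefore every critical point of $V$ with a finite value has multiplicity three. At least one singular point $e$ is finite and different from $b$. There some branch of $x$ contains the term $(v-e)^{1/3}$, so $\omega=\exp(2\pi i/3)$. A finite $b$ would give the term $(v-b)^{-1/3}$ and the conjugate eigenvalue, contrary to Lemma~\ref{group}. So $b=\infty$ and $N=6$.

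Place the other two singular points at $\pm8$. At each of them $W$ has a basis with exponents at least $0$ and $\frac13$. At $\infty$ it has a basis of orders $O(v^{1/6})$ and $O(v^{-1/2})$. The Wronskian multiplied by $(v^2-64)^{2/3}$ is therefore entire and bounded, and so is a nonzero constant. It follows that these exponents are exact and that the equation with solution space $W$ has no other singular point. It is thus the Riemann equation
\[
(v^2-64)x''+\tfrac43vx'-\tfrac1{12}x=0 .
\]
The relation $S_1=x/12$ in (\ref{S12}) says that the inverse of the sextic solves this same equation.

Finally, $V$ is not a polynomial, since $V'$ would then have degree five and only double zeros. So $V$ has a finite pole, and some branch of $x(v)$ is bounded as $v\to\infty$. The same is true for the sextic. The solutions bounded at $\infty$ form a line, so these two branches are proportional. Hence $V$ is the sextic up to a rescaling of $x$. \qed

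\end{document}
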